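\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sep}{\langle\alpha,\beta\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sper}{Sper}

\begin{document}

\title{The Pierce--Birkhoff conjecture in three variables at a real place}
\author{Claude}
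\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the local Pierce--Birkhoff conjecture for $\R[x,y,z]$ at every pair of orderings with the same real place. It follows that, after finitely many blowings-up, a continuous piecewise polynomial function on $\R^3$ is locally a supremum of infima of polynomials in $x,y,z$. The conjecture for arbitrary pairs remains open.
\end{abstract}

\maketitle

\section{Introduction}

The Pierce--Birkhoff conjecture \cite{BP,HI} asserts that a continuous function on $\R^n$ which is polynomial on each piece of a finite semi-algebraic partition can be written $\sup_i\inf_j p_{ij}$ with finitely many polynomials $p_{ij}$. L.~Mah\'e proved it for $n\le 2$ \cite{Mah1} and obtained partial results for $n=3$ \cite{Mah2}. Z.~Lai and L.-H.~Lim proved it for polyhedral partitions \cite{LL}. With J.~Ren they recently gave a counterexample for $n=30$, and they report others down to $n=5$ \cite{LLR}.

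J.~Madden \cite{Mad} reduced the conjecture to a statement about pairs of points $\alpha,\beta$ of the real spectrum. The separating ideal $\sep$ is generated by the polynomials $p$ such that $p(\alpha)\ge0\ge p(\beta)$. The \emph{local conjecture} at $(\alpha,\beta)$ says that $f_\alpha-f_\beta\in\sep$ whenever $f_\alpha,f_\beta$ represent a continuous piecewise polynomial function at $\alpha$ and $\beta$. By \cite{LMSS}, it follows from the \emph{connectedness property}: if $p_1,\dots,p_s\notin\sep$, then $\alpha$ and $\beta$ lie in the same connected component of $\{p_1\cdots p_s\neq0\}$. F.~Lucas, D.~Schaub and M.~Spivakovsky \cite{LSS} proved this property when $\sep$ has height at most two. In height three they introduced the complexity of a pair, which counts the generations of approximate roots needed to reach $\sep$. In three variables they settled complexity at most one, and the case where $\sep$ contains a coordinate.

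We put no bound on the complexity, on the degrees or on the singularities of the partition. Let $\lambda_\alpha$ be the real place of $\alpha$, whose valuation ring is the convex hull of $\R$.

\medskip\noindent{\bf Theorem A.}\\
Let $\alpha,\beta\in\Sper\R[x,y,z]$. Assume that $\lambda_\alpha(p/q)=\lambda_\beta(p/q)$ whenever $p$ and $q$ are products of polynomials not in $\sep$. Then the connectedness property and the local Pierce--Birkhoff conjecture hold at $(\alpha,\beta)$.

\medskip
The hypothesis holds if $\alpha$ and $\beta$ have the same real place, for instance if they are the two halves of an analytic arc. The two families of points compared in the counterexample of \cite{LLR} are the two halves of an arc, so no counterexample of that kind exists in three variables. Theorem A has the following global form.

\medskip\noindent{\bf Theorem B.}\\
Let $f$ be a continuous piecewise polynomial function on $\R^3$. There exist a composition $\pi$ of blowings-up of $\R^3$ along smooth centers, and a finite open semi-algebraic cover of the source of $\pi$, such that on each set of the cover $f\circ\pi=\sup_i\inf_j\,(p_{ij}\circ\pi)$ for finitely many $p_{ij}\in\R[x,y,z]$.

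\medskip
These results fall short of the conjecture for $n=3$, which also requires the pairs that do not satisfy the hypothesis of Theorem A. We do not treat those pairs.

Both theorems come from a result on complex arcs. Let $K$ be the completion of the field of complex Puiseux series in $x$, with its valuation $v$, $v(x)=1$.

\medskip\noindent{\bf Theorem C.}\\
Let $P=(y_0,z_0)$ be a pair of Puiseux series of positive valuation, and let $m>0$ be a finite value of $f\mapsto v(f(P))$ on $\C[x,y,z]$. Let $U(P,m)$ be the set of $p\in K^2$ such that
$$v(f(p)-f(P))>\min\{v(f(P)),m\}\quad\text{for all }f\in\C[x,y,z].$$
Then
$$U(P,m)=\{v(y-\varphi(z))>\delta,\ v(z-z_0)>\varepsilon\}$$
for some rationals $\delta,\varepsilon>0$ and some power series $\varphi$ converging for $v(z-z_0)>\varepsilon$.

\medskip
The point is that the first polynomial which detects a new direction is linear in that direction. For the direction of $y$ one differentiates, as in Thom's lemma. For the other direction there is no suitable vector field, and we argue on a curve over $K$.

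The second section studies reductions of differential forms on a generic curve of an ideal. In the third section we show that a configuration modelled on the equality case of Clifford's theorem would propagate indefinitely along the skeleton of the curve, and so cannot occur. Theorem C is proved in the fourth section, and Theorems A and B in the last one.

\section{Differential forms on a generic curve}

\subsection{The curve}

Let $A=\C[x,y,z]$ and let $O$ be the valuation ring of $K$. We fix a rational $\mu>0$ and an ideal $I\subset A$ with radical $(x,y,z)$. For a large integer $D$, choose generators $g_1,\dots,g_n$ of $I$ of degree at most $D$ in $(y,z)$, among them all the monomials in $y,z$ of degrees $D-1$ and $D$. Let $k\subset\C$ be a countable algebraically closed field containing their coefficients. Take $c_0,\dots,c_n\in\C$ algebraically independent over $k$, and put
$$g=c_0x^\mu+c_1g_1+\dots+c_ng_n\in O[y,z].$$
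By Bertini's theorem, the projective plane curve $X$ over $K$ defined by $g$ is smooth, and its reduction is integral and smooth outside the origin. We set
$$\omega=dz/g_y=-dy/g_z,\qquad \cM=O[y,z]\,\omega,\qquad \cN=I\cM .$$
Let $N$ be the minimal number of generators of the $O$-module $\cM/\cN$.

Let $G$ be the group of automorphisms $\sum a_qx^q\mapsto\sum\gamma(a_q)\chi(q)x^q$ of $K$, where $\chi$ is a character of $\Q/\mathbb Z$ and $\gamma$ is an automorphism of $\C$ over $k(c_1,\dots,c_n)$ with $\gamma(c_0)\chi(\mu)=c_0$. Every character $\chi$ occurs. The group $G$ fixes $g$, so it acts semilinearly on $X$, $\cM$ and $\cN$.

We use the structure theory of the Berkovich curve $X^{an}$ \cite{BPR,BL}. A point $\xi$ of type $2$ gives a valuation $v_\xi$ and a smooth projective residue curve $C_\xi$ over $\C$, whose points are the tangent directions at $\xi$. If $v_\xi(T)=0$ and $T$ has non-constant reduction, we put $v_\xi(f\,dT)=v_\xi(f)$. A form $\theta$ with $v_\xi(\theta)=0$ reduces to a non-zero meromorphic form $\bar\theta$ on $C_\xi$, and
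\begin{equation}\label{slope}
\text{the slope of $v(\theta)$ at $\xi$ in the direction $p$ is }\ord_p\bar\theta+1
\end{equation}
(see \cite[\S3.3]{BT}). On an annulus with coordinate $T$, the form $\sum a_iT^i\,dT/T$ has valuation $\min_i(v(a_i)+i\ell)$ at the point $v(T)=\ell$ of the skeleton. This is concave in $\ell$.

Let $\xi_0$ be the point given by the reduction of the plane model. The set $X^\circ=\{v(y)>0,\ v(z)>0\}$ is a connected component of $X^{an}\setminus\{\xi_0\}$. The next lemma is a version of Teissier's idealistic Bertini theorem \cite{Te}.

\begin{lem}\label{bertini}
If $v_\xi(y),v_\xi(z)\ge c>0$, then every $\theta\in\cN$ satisfies
$$v_\xi(\theta)\ge c+\min\{v_\xi(dy),v_\xi(dz)\}\ge 2c.$$
\end{lem}

\begin{proof}
Fix $i\geq1$. Let $\partial$ be a derivation of $\C$ over $k$ with $\partial c_i=1$ and $\partial c_j=0$ for $j\ne i$. Extended coefficientwise to $K$, it does not decrease $v$. Applying it to the equation $g(p)=0$ of an affine point $p\in X(K)$, we get
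$$g_i(p)+g_y(p)\,\partial y(p)+g_z(p)\,\partial z(p)=0.$$
So $v(g_i)\ge\min\{v(yg_y),v(zg_z)\}$ at $p$, and at $\xi$ by density. It remains to multiply by $\omega$.
\end{proof}

\subsection{Reduction of forms}

From now on $S$ denotes a non-empty finite $G$-stable set of points of type $2$ of $X^\circ$. We put $v_S=\min_{\xi\in S}v_\xi$ and $C_S=\coprod_{\xi\in S}C_\xi$. For a rational $M\ge0$, let $V_M=V_M(S)$ be the space of reductions on $C_S$ of the forms $x^{-M}\theta$ with $\theta\in\cM$ and $v_S(\theta)\ge M$.

There is a normal projective model $\cY$ of $X$ whose special fibre $Y$ is reduced and has its components indexed by $S\cup\{\xi_0\}$ \cite{BL,GMP}. The closed points of $Y$ correspond to the components of $X^{an}\setminus(S\cup\{\xi_0\})$. Smooth points correspond to discs and nodes to annuli. Let $Y_0$ be the component indexed by $\xi_0$, and let $Y^\circ=Y\setminus Y_0$.

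\begin{defn}
An \emph{end} is a point of $C_S$ lying over $Y_0$, that is, a direction pointing into the component of $X^{an}\setminus S$ which contains $\xi_0$. We denote by $E$ the set of ends, and by $\fm_E$ the product of the maximal ideals $\fm_p$ of the complete local rings of $C_S$ at the ends.

A meromorphic form $\theta$ on $C_S$ is a \emph{Rosenlicht form} if $\sum_{p\mapsto o}\Res_p(\psi\theta)=0$ for all $o\in Y^\circ$ and all $\psi\in\cO_{Y,o}$ (see \cite[Ch.~IV]{Se}).
\end{defn}

\begin{prop}\label{duality}
There are subspaces $\fa_M\subset\fm_E$, each containing a power of $\fm_E$, with the following properties.\\
1) $V_M$ is the space of Rosenlicht forms $\theta$ which annihilate $\fa_M$, in the sense that $\sum_{p\in E}\Res_p(\psi\theta)=0$ for all $\psi\in\fa_M$.\\
2) $\fa_0\fa_M\subset\fa_M\subset\fa_0$. In particular $\fa_M$ is closed under products.\\
3) $\fa_M$ is a direct sum of contributions of points of $Y_0$. A node with end $p$ contributes a power of $\fm_p$, and $\fm_p$ itself if $M=0$.
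\end{prop}

\begin{proof}
Descend $\cY$ to $\C[[t]]$, where $t$ is a root of $x$ such that $x^M=t^e$ with $e$ an integer. The sheaf $\cF=\cO_\cY(-eY_0)$ is reflexive on a normal surface, hence Cohen--Macaulay. So $\bar\cF=\cF/t\cF$ is torsion free of rank one on $Y$. At each point of $Y_0$ lying under an end, take the elements of the completed stalk of $\bar\cF$ which vanish on $Y_0$, and restrict them to $C_S$. Let $\fa_M$ be the sum of these spaces. Then 2) and 3) are clear.

Let $\cG=\mathcal Hom(\cF,\omega_\cY)$, where $\omega_\cY$ is the relative dualizing sheaf. Since $\mathcal Ext^1(\cF,\omega_\cY)=0$, we have $\cG/t\cG=\mathcal Hom(\bar\cF,\omega_Y)$. Let $H$ be the divisor at infinity. As $d$ grows, the sections of $\cG(dH)$ give, after extension of scalars to $O$, the forms $\theta\in x^{-M}\cM$ with $v_S(\theta)\ge0$.

For large $d$, a section of $\bar\cF(-dH)$ vanishes on $Y_0$. It then defines a regular function on the connected curve $Y$, so it is zero. By duality $H^1(Y,(\cG/t\cG)(dH))=0$, and all sections of $(\cG/t\cG)(dH)$ lift to $\cY$. Hence $V_M$ consists of the restrictions to $C_S$ of the meromorphic forms on $Y$ which annihilate the stalks of $\bar\cF$ outside $H$.

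Such a restriction is a Rosenlicht form which annihilates $\fa_M$. Conversely, let $\theta$ be a form with these properties. At a point of $Y_0$, its residue functional on the stalk of $\bar\cF$ factors through the restriction to $Y_0$. It is therefore cancelled by any form on $Y_0$ with suitable finite jets on the branches at that point. As poles on $H$ are allowed, the Riemann--Roch theorem provides such a form.
\end{proof}

\subsection{Orthogonal bases}

A basis $(e_i)$ is orthogonal for a valuation $v_*$ if $v_*(\sum a_ie_i)=\min_i(v(a_i)+v_*(e_i))$ for all $a_i\in K$.

\begin{lem}\label{basis}
Let $\cL$ be a free $O$-module of finite rank. Put $v_\tau(\theta)=\min_j(v(\ell_j(\theta))-d_j\tau)$, where the $\ell_j$ are finitely many linear forms without common kernel and $d_j\in\Q$. Every compact interval with rational endpoints is a finite union of such intervals, on each of which some $O$-basis $(e_i)$ of $\cL$ is orthogonal for all the $v_\tau$, with $v_\tau(e_i)$ affine in $\tau$.
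\end{lem}

\begin{proof}
In the matrix $(\ell_j(e_i))$ of any basis, choose an entry which minimizes $v(\ell_j(e_i))-d_j\tau$. After subdividing, the choice does not depend on $\tau$. Clear the rest of its row by column operations, whose coefficients lie in $O$. Continue with the other columns.
\end{proof}

We take for $\cL$ the $O$-span of the forms $y^iz^j\omega$ with $i+j<L$. Here $L>D$ is so large that the omitted monomial forms have valuation $>M$ on $S$. Then $\cM=\cL+\cN$. The valuation $v_S$ on $K\cL$ is defined by a lattice, so $\cL$ has an orthogonal $O$-basis $(e_i)$. Write $\bar e_i$ for the reduction of $x^{-v_S(e_i)}e_i$. The $\bar e_i$ with $v_S(e_i)\le M$ form a basis of $V_M$.

\begin{lem}\label{exact}
Assume $\dim V_M\ge N$.\\
1) If $v_S(e_i)>M$, then $v_S(e_i)\ge v_S(\cN)$.\\
2) There are a connected component $Y_1$ of $Y^\circ$ and a function $w$, affine in $y$ or in $z$, such that $\bar w$ is regular and non-constant on $Y_1$ and $d\bar w$ is the restriction to $Y_1$ of a form of $V_M$. In particular some form of $V_M$ has a pole of order at least $2$ at some end.
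\end{lem}

\begin{proof}
Let $r$ be the number of indices with $v_S(e_i)<v_S(\cN)$. The corresponding coordinates induce a surjection of $\cL/(\cL\cap\cN)=\cM/\cN$ onto $\C^r$. So $r\le N\le\dim V_M$, which gives 1).

By Lemma \ref{bertini} we may assume that $v_S(dz)<v_S(\cN)$. As $dz\in\cL$, its normalized reduction lies in $V_M$ by 1). Let $Y_1$ be a component on which this reduction is not zero. Let $w$ be a multiple of $z-z(p)$, where $p\in X(K)$ reduces into $Y_1$, normalized so that $\bar w$ is defined and non-zero on $Y_1$. Since $\bar w$ vanishes at a point, it is not constant. So $d\bar w$ is a non-zero multiple of the reduction of $dz$. Finally, $\bar w$ has a pole, which must be at an end.
\end{proof}

\section{Critical pairs}

\subsection{First properties}

\begin{defn}\label{crit}
The pair $(S,M)$ is \emph{critical} if the following conditions hold.\\
1) $\dim V_M\ge N$.\\
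2) Some $\eta\in V_M$ has a pole of order $k_p+1\ge2$ at each end $p$, and $\theta/\eta$ is regular at the ends for all $\theta\in V_M$.\\
3) The space $V'$ of the $\theta\in V_M$ such that $\theta/\eta$ vanishes at all ends is non-zero, and $\theta/\eta\in\fa_M$ for all $\theta\in V'$.\\
4) $G$ permutes the blocks transitively. Here two ends lie in the same \emph{block} if every $\theta/\eta$, $\theta\in V_M$, takes the same value at both.
\end{defn}

\begin{lem}\label{props}
Let $(S,M)$ be critical. Let $V''\subset V'$ be the subspace of forms with at most simple poles at the ends.\\
a) $V'\subset V_0$.\\
b) $\dim V'/V''\le\frac12\sum_{p\in E}(k_p-1)$.\\
c) The ends of a connected component of $Y^\circ$ lie in one block.\\
d) No block consists of a single end $p$ with $k_p=1$.\\
e) No end lies over a node of $Y$.
\end{lem}

\begin{proof}
a) If $\theta\in V'$, then $\fa_0\cdot\theta/\eta\subset\fa_M$, which $\eta$ annihilates. So $\theta$ annihilates $\fa_0$.

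b) Consider the polar parts of order at most $k_p$ at the ends, modulo simple poles. They form a space of dimension $\sum(k_p-1)$, on which $\sum_p\Res_p(\theta\theta'/\eta)$ is a non-degenerate bilinear form. By condition 3), $V'/V''$ is totally isotropic.

c) Let $p,p'$ be two ends of one component. There is a Rosenlicht form $\theta$ with simple poles of residues $1$ and $-1$ at $p$ and $p'$, regular at the other ends. It lies in $V'$. For $\theta'\in V_M$ we get $0=\sum_E\Res(\theta'\theta/\eta)=(\theta'/\eta)(p)-(\theta'/\eta)(p')$.

d) Otherwise all blocks are of this kind. By c), each component of $Y^\circ$ has exactly one end, and $G$ permutes the components transitively. In Lemma \ref{exact}, the only pole of $\bar w$ is then a simple one. So $w$ is a finite map of degree one from the affinoid domain over $Y_1$ to the closed unit disc, and this domain is a disc. Hence the completion of $Y_1$ by its end has arithmetic genus zero. It carries no non-zero Rosenlicht form with at most a simple pole at the end. The same holds for every component, so $V'=0$, a contradiction.

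e) Assume $p$ lies over a node. The contribution of this node to $\fa_M$ is a power of $\fm_p$ annihilated by $\eta$, so it lies in $\fm_p^{k_p+1}$. Thus $V_M$ contains the forms on $C_S$ whose only pole is at $p$ and has order at most $k_p+1$. It follows that $\{p\}$ is a block, and $k_p\ge2$ by d). Such a form with a double pole then lies in $V'\subset V_0$. This contradicts $\fm_p\subset\fa_0$.
\end{proof}

\subsection{A criterion}

Let $C$ be a $G$-stable union of components of $C_S$ which contains $E$. Let $Q\subset C\setminus E$ be a finite $G$-stable set meeting every component of $C$, and let $Z=\sum_{q\in Q}(k_q-1)q$ be a $G$-stable divisor with all $k_q\ge1$. We denote by $W$ the space of forms of $V_M$ which vanish outside $C$ and are regular on $Q$. We denote by $B$ the subspace of $W$ of forms which vanish on $Z$.

\begin{prop}\label{criterion}
Assume that $\dim V_M\ge N$ and that the following conditions hold.\\
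1) Each point of $Q$ lies over a smooth point of $Y$, or over a node whose other branch is not in $C$. These nodes are the only points where the images of $C$ and $C_S\setminus C$ meet. The union of $Y_0$ and the image of $C$ is connected.\\
2) $B\ne V_M$, $\dim W/B\le\frac12\deg Z$, and some $\eta\in B$ has order exactly $k_q-1$ at every $q\in Q$.\\
3) Divide $Q$ into classes according to the values of the functions of $\cB=B/\eta$. Then $G$ permutes the classes transitively, and no class is a single point $q$ with $k_q=1$.\\
4) The residues of any form of $V_M$ at the points of a class have sum zero.\\
Then $(S,M)$ is critical.
\end{prop}

\begin{proof}
We take $\eta$ general in $B$, so that the functions of $\cB$ are regular at the ends.

\smallskip\noindent\emph{Step 1: a decomposition.}
Let $\cO$ be the space of rational functions on $C$ which lie in $\fa_M$ at the ends and are regular on the image of $C\setminus(E\cup Q)$ in $Y$. By 1), an element of $\cO$ is determined by its polar parts on $Q$. By Serre duality and Proposition \ref{duality}, a family of polar parts on $Q$ comes from $\cO$ if and only if it annihilates $W$.

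Put $s=\sum_\sigma(|\sigma|-1)$, where $\sigma$ runs over the classes. Consider the polar parts $\pi$, of order at most $k_q$ at $q$, such that the residues of $\pi\eta$ have sum zero on each class. They form a space of dimension $\deg Z+s$, and they annihilate $B$. Let $\cA\subset\cO$ be the space of functions with such polar parts. Then
$$\dim\cA\ge\deg Z+s-\dim W/B .$$
Let $\widetilde W$ be the space of forms on $C$ which annihilate $\fa_M$, satisfy the Rosenlicht conditions outside $Q$, and have at most simple poles on $Q$, with residue sum zero on each class. We have $\cA B\subset\widetilde W$, $\cA\eta\cap B=0$ and $\dim\widetilde W/B\le s+\dim W/B$. By 2), both inequalities are equalities. So all the permitted residues occur in $\widetilde W$, we have $\dim\cA=\frac12\deg Z+s>0$, and
\begin{equation}\label{dec}
\widetilde W/\eta=\cA\oplus\cB,\qquad \cB\cA\subset\cA\oplus\cB .
\end{equation}
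Thus multiplication by $\cB$ preserves the space of polar parts of $\cA$. Taking generalized eigenspaces gives $\cA=\bigoplus_\sigma\cA_\sigma$, where the functions of $\cA_\sigma$ have poles only on $\sigma$.

For $0\ne\psi\in\cA_\sigma$, put $o(\psi)=\max_{q\in\sigma}(-\ord_q\psi/k_q)>0$. For every $q\in\sigma$ there is a $\psi$ for which this maximum is attained at $q$. Indeed, if $|\sigma|\ge2$ we can choose $\psi$ with $\Res_q(\psi\eta)\ne0$. If $|\sigma|=1$, it is enough that $\cA_\sigma\ne0$, which holds by transitivity.

\smallskip\noindent\emph{Step 2: the structure of $\cB$.}
Let $D_\sigma$ be the union of the components of $C$ which meet $\sigma$. Let $\cB_\sigma\subset\cB$ be the hyperplane of functions vanishing on $\sigma$. If $\cB_\sigma$ vanishes on $D_\sigma$, then every function of $\cB$ is constant on $D_\sigma$.

Assume it does not. Choose $\rho\in\cB_\sigma$ and $q\in\sigma$ with $d=\ord_q\rho/k_q$ minimal. Among the $\psi\in\cA_\sigma$ for which $o(\psi)$ is attained at $q$, choose one with $o(\psi)$ minimal. If $d<o(\psi)$, the component of $\rho\psi$ in $\cA$ contradicts the choice of $\psi$. So $d\ge o(\psi)$. Then $\psi\cB_\sigma$ has no poles on $Q$, and $\psi\cB_\sigma\subset\cB$ by (\ref{dec}). By the choice of $d$, we have $\rho\psi\notin\cB_\sigma$. Hence $\psi$ has a pole at every point of $\sigma$, and it is non-constant on every component of $D_\sigma$.

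Restrict all functions to $D_\sigma$, and let $r+1$ be the dimension of $\cB|_{D_\sigma}$. The $r$ successive linear conditions $\rho_0,\psi\rho_0,\dots,\psi^{r-1}\rho_0\in\cB_\sigma|_{D_\sigma}$ have a non-zero solution $\rho_0$. The functions $\rho_0,\dots,\psi^r\rho_0$ are independent, so they form a basis of $\cB|_{D_\sigma}$. Writing $1=\Delta(\psi)\rho_0$ with $\Delta$ a polynomial, we get
\begin{equation}\label{prog}
\cB|_{D_\sigma}=\Big\{\frac{F(\psi)}{\Delta(\psi)}:\deg F\le r\Big\},\qquad
\cB_\sigma|_{D_\sigma}=\Big\{\frac{F(\psi)}{\Delta(\psi)}:\deg F<r\Big\}.
\end{equation}
The function $\psi$ vanishes at the ends, where $\cB$ is regular. So $\Delta(0)\ne0$ if $D_\sigma$ contains an end.

In both cases, each function of $\cB$ takes a single value at the ends in $D_\sigma$.

\smallskip\noindent\emph{Step 3: conditions 3) and 4) of Definition \ref{crit}.}
By 1) and 4), the forms of $V_M$ restrict to forms of $\widetilde W$. By (\ref{dec}), if $\theta\in V_M$ then $\theta/\eta$ is regular at the ends and has there the values of a function of $\cB$. Hence $V_M=V'+B$, and $V'\ne0$. The ends in $D_\sigma$ lie in one block and the $D_\sigma$ cover $C$, so $G$ is transitive on the blocks.

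To get $V'/\eta\subset\fa_M$, we must show that a function $\rho\in\cB$ which vanishes at all ends lies in $\fa_M$. We use induction on the number of components which contain an end and on which $\rho\neq0$. Take such a component. It lies in some $D_\sigma$ for which (\ref{prog}) holds. On $D_\sigma$ we have $\rho=F(\psi)/\Delta(\psi)$ with $F(0)=0$, so $\rho=\psi\rho'$ there, for some $\rho'\in\cB_\sigma$. On a component outside $D_\sigma$ the function $\psi$ is constant, and it is zero if the component contains an end. Therefore $\psi\rho'=F(\psi)/\Delta(\psi)$ near all the ends, and this germ lies in $\fa_M$. The induction hypothesis applies to $\rho-\psi\rho'\in\cB$.

\smallskip\noindent\emph{Step 4: the poles of $\eta$.}
By Lemma \ref{exact} and transitivity, every block contains an end where $\eta$ has a pole of order at least $2$. Assume that $\eta$ has at most a simple pole at an end $p$. Let $\eta_2$ be a form without residues on $C_S$, regular outside $E$, such that $\theta=\eta-\eta_2$ has at most simple poles at the ends. We take $\eta_2=0$ on the components where no pole is needed. Then $\theta\in V_M$. The function $\theta/\eta$ vanishes at one end of each block, hence at $p$.

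If $\eta$ has a simple pole at $p$, or if $p$ is the only end on its component, then $(\theta/\eta)(p)=1$. So $\eta$ is regular at $p$, and the component has another end. A form of the third kind with poles at these two ends lies in $V_M$, and its quotient by $\eta$ has a pole at $p$. This contradicts Step 3.
\end{proof}

\subsection{Propagation along the skeleton}

\begin{thm}\label{nocrit}
There is no critical pair.
\end{thm}

\begin{proof}
Assume $(S_0,M_0)$ is critical. Choose a $G$-stable semistable vertex set containing $S_0$ and $\xi_0$. Let $\Gamma$ be the compact graph obtained from the part of its skeleton in $X^\circ$ by deleting the open edges adjacent to $\xi_0$. Choose $c>0$ such that $v(y),v(z)\ge c$ on $\Gamma$. We fix one lattice $\cL$ which serves for all $S\subset\Gamma$ and all $M\le M_0$. The forms of $K\cL$ have boundedly many zeros and poles, so the slopes of their valuations on $\Gamma$ are bounded.

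Let $(S,M)$ be critical with $S\subset\Gamma$ and $M\le M_0$. Each end $p$ points along the skeleton. Follow it to the first point which is a vertex or lies in $S$. That point is not in $S$, since $p$ is an end. It is not $\xi_0$, by Lemma \ref{props}~e). So the ends give disjoint open segments of $\Gamma$.

Let $S_\tau$ be the union of $S$ and the points at distance $\tau/k_p$ along these segments. Here $0\le\tau\le\tau_*$, and $\tau_*$ is the first time at which a vertex is reached. Since the slopes are bounded, only finitely many Laurent coefficients on the corresponding annuli are needed to compute $v_\tau=v_{S_\tau}$ on $K\cL$. So Lemma \ref{basis} subdivides $[0,\tau_*]$. We refine the subdivision until each $j_i(\tau)=v_\tau(e_i)$ varies by less than $c$ on each interval.

Let $[0,\tau]$ be the first interval, and write $j_i(\tau)=j_i(0)-s_i\tau$ with $s_i\ge0$. Put
$$J=\{i:j_i(0)\le M\},\qquad M'=\max\{0,\max_{i\in J}j_i(\tau)\},\qquad J'=\{i:j_i(\tau)\le M'\}.$$
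Then $M'\le M$ and $J\subset J'$, so $\dim V_{M'}(S_\tau)\ge N$. We claim that $(S_\tau,M')$ is critical.

Apply (\ref{slope}) at time $0$ to linear combinations of the $\bar e_i$, and use orthogonality. We find that $s_i\le1$ for $i\in J$, that $V'$ is spanned by the $\bar e_i$ with $i\in J$ and $s_i<1$, and that $V''$ is spanned by those with $s_i=0$. By Lemma \ref{props}~a) and b),
\begin{equation}\label{count}
j_i(0)\le0\ \text{ if }i\in J,\ s_i<1;\qquad
\#\{i\in J:0<s_i<1\}\le\tfrac12\textstyle\sum_p(k_p-1).
\end{equation}
Let $l\in J'\setminus J$. Lemmas \ref{exact} and \ref{bertini} give $j_l(0)\ge c$, so $M'\ge j_l(\tau)>0$. By (\ref{count}), $M'=j_i(\tau)$ for some $i\in J$ with $s_i=1$. Since $j_l(0)>j_i(0)$ and $j_l(\tau)\le j_i(\tau)$, we get
\begin{equation}\label{new}
s_l>1\quad\text{for }l\in J'\setminus J .
\end{equation}

We now check the conditions of Proposition \ref{criterion} for $(S_\tau,M')$. Let $C$ be the union of the residue curves of the new points, and let $Q$ be the set of directions pointing back along the segments. Each $q\in Q$ forms a node with an old end $p$, and we put $k_q=k_p$. Condition 1) holds, because the component of $X^{an}\setminus S$ containing $\xi_0$ stays connected when the open annuli just crossed are removed.

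Apply (\ref{slope}) at time $\tau$ in the directions $q$. It shows that $W$ is spanned by the new reductions $\bar e_i$ with $i\in J'$ and $s_i>0$, and $B$ by those with $s_i\ge1$. So $\dim W/B\le\frac12\deg Z$ by (\ref{count}) and (\ref{new}). Also $B\ne V_{M'}$, because $V'\ne0$.

If $s_i>1$, then $\bar e_i$ has order at least $k_q$ at every $q$. If $s_i=1$, then $i\in J$. In that case the coefficient of order $k_q-1$ of the new reduction at $q$ and the coefficient of order $-k_p-1$ of the old reduction at $p$ agree, up to a non-zero factor independent of $i$. Indeed, both are reductions of the coefficient of $T^{-k_p}dT/T$ in $x^{-j_i(0)}e_i$. This completes condition 2), and shows that the classes of $Q$ correspond to the old blocks.

Condition 3) now follows from Definition \ref{crit} and Lemma \ref{props}~d). Condition 4) follows from Lemma \ref{props}~c) and the residue theorem on each component of the old curve $Y^\circ$. This proves the claim.

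Suppose $\tau<\tau_*$. Then each new residue curve is a line with one point $q$ and one end $p'$, and its other points are smooth points of $Y$. The form $\eta$ vanishes to order $k_q-1$ at $q$, so $k_{p'}\ge k_q$. If equality always holds, we go on to the next interval of the same subdivision. By concavity, the intermediate points added to $S$ do not change the valuations. Otherwise we make a new subdivision. The integers $k_p$ are slopes, so they can increase only finitely often.

After finitely many steps we therefore reach a critical pair whose set contains a new vertex of $\Gamma$. This can be repeated indefinitely, but $\Gamma$ has only finitely many vertices.
\end{proof}

\section{Initial forms on polydiscs}

\subsection{The first polynomial which detects a second direction}

Consider a closed polydisc
$$\mathbb D=\{v(y-\varphi(z))\ge\delta,\ v(z-z_0)\ge\varepsilon\}\subset\{v(y)>0,\ v(z)>0\},$$
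where $\delta,\varepsilon$ are positive rationals and $\varphi$ converges for $v(z-z_0)\ge\varepsilon$. Its coordinates are $a=x^{-\delta}(y-\varphi(z))$ and $b=x^{-\varepsilon}(z-z_0)$. For a non-zero polynomial $f$, let $\nu(f)$ be the least valuation of a coefficient of its expansion in $a,b$. Let $\bar f\in\C[a,b]$ be the reduction of $x^{-\nu(f)}f$.

\begin{prop}\label{linear}
Let $\mu\in\Q$. Assume that the forms $\bar f$, for $f\in A$ with $\nu(f)<\mu$, all lie in $\C[a]$ and are not all constant. Then $\bar f\in\C[a]+\C b$ for every $f\in A$ with $\nu(f)=\mu$.
\end{prop}

\begin{proof}
If $\partial_a\bar f\ne0$, it is the initial form of $\partial_yf$, and $\nu(\partial_yf)=\nu(f)-\delta$. Hence some $h\in A$ has $\nu(h)<\mu$ and $\bar h=a-a_0$. For the same reason, every initial form of value $\mu$ is the sum of a polynomial in $a$ and a polynomial in $b$. Assume that one of them has degree at least $2$ in $b$.

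By truncation we may assume that $z_0$ and $\varphi$ are finite sums of monomials. We apply Section 2 to $I=\{f\in A:\nu(f)\ge\mu\}$, with $k$ containing the coefficients of $z_0$, $\varphi$ and $h$. The initial forms of value $\mu$ are linear combinations of those of the $g_i$. So
$$\bar g=c_0+F_1(a)+F_2(b),\qquad \kappa=\deg F_2\ge2,$$
with $F_1,F_2$ defined over $k(c_1,\dots,c_n)$. The curve $\bar g=0$ is smooth, finite of degree $\kappa$ over the $a$-line, and unramified over $a_0$. Its components define points of type $2$ of $X^\circ$. At these points $\omega$ has valuation $\delta+\varepsilon-\mu$ and normalized reduction $-da/F_2'(b)$.

Let $S$ be the $G$-orbit of this set of points. It is the union of the analogous sets $S_\chi$ attached to the finitely many conjugates $\mathbb D_\chi$ of $\mathbb D$. In the conjugate coordinates, a polynomial $f\in A$ has on $\mathbb D_\chi$ the value $\nu(f)$ and the initial form $\chi(\nu(f))\bar f$.

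Let $f_1,\dots,f_r\in A$ lift a minimal homogeneous generating set of the graded $\C[x]$-module $\operatorname{gr}_\nu(A/I)$. Then $\cM=\sum Of_i\omega+\cN$, so $N\le r$. Choose a rational $M\ge0$ such that, for all $i$,
$$v_S(f_i\omega)\le M<\delta+\varepsilon\le v_S(\cN).$$
A linear relation between the reductions of the $f_i\omega$ on $C_S$ would give $\sum\lambda_i\chi(\nu(f_i))\bar f_i=0$ in $\C[a]$ for all $\chi$. By independence of characters, it would hold separately for each class of values modulo $\mathbb Z$. This contradicts minimality. So these reductions form a basis of $V_M$, and $\dim V_M\ge N$. On the components indexed by $S_\chi$, each form of $V_M$ is the reduction of $\omega$ times a single polynomial in $a$.

Let $Q_\chi$ be the set of $\kappa$ points of these components where $a=a_0$. Put $Q=\bigcup_\chi Q_\chi$, $C=C_S$ and $k_q=2$. On the residue disc of a point of $Q$ we have $v(h)>\nu(h)$, so this disc contains no point of $S$. Thus $Q$ lies over smooth points of $Y$, and $W=V_M$.

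The evaluations of $V_M$ at the points of $Q_\chi$ are proportional. Since $\kappa\ge2$, we get $\dim W/B\le\frac12|Q|$. The reduction of $\omega$ is not in $B$. The reduction of $h\omega$ is in $B$ and has simple zeros on $Q$. Each $Q_\chi$ lies in one class, so $G$ is transitive on the classes. By Proposition \ref{criterion} the pair $(S,M)$ is critical, which contradicts Theorem \ref{nocrit}.
\end{proof}

\subsection{Proof of Theorem C}

The finite values of $f\mapsto v(f(P))$ on $A$ form a discrete set, and we use induction on $m$. For the least positive value, the theorem holds with $\varphi=y_0$ and $\delta=\varepsilon=m$.

Let $m^-<m$ be consecutive positive values. Put $I=\{f\in A:v(f(P))\ge m\}$ and $U=U(P,m)$. Assume that
$$U^-=U(P,m^-)=\{v(u)>\delta,\ v(w)>\varepsilon\},\qquad u=y-\varphi(z),\quad w=z-z_0,$$
where we may take $\varphi(z_0)=y_0$. Then $U$ is the subset of $U^-$ on which $v(f-f(P))>m$ for all $f\in I$.

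Expand $f=\sum f_{il}u^iw^l$, and put $\nu_{r,s}(f)=\inf_{i,l}(v(f_{il})+ir+ls)$. For rationals $r\ge\delta$ and $s>\varepsilon$, this is the valuation of a closed polydisc. The definition of $U^-$ gives
\begin{equation}\label{low}
\nu_{\delta,\varepsilon}(f)=v(f(P))\le m^-\ \text{ for }f\notin I,\qquad \nu_{\delta,\varepsilon}(I)\ge m^- .
\end{equation}
Let $m'\le m$ be the minimum of $v(f_{i0})+i\delta$ over $f\in I$ and $i\ge0$. Let $\varepsilon_1\ge\varepsilon$ be the least number such that $\nu_{\delta,\varepsilon_1}(I)=m'$. It is rational, since $I$ is finitely generated.

\smallskip\noindent\emph{Step 1: $v(w)>\varepsilon_1$ on $U$.}
Assume that $p\in U$ has $s=v(w(p))\le\varepsilon_1$, and put $\mu=\nu_{\delta,s}(I)\le m$. As $s>\varepsilon$, the choice of $\varepsilon_1$ gives an $f\in I$ of value $\mu$ whose initial form involves $b$.

The polynomials of value less than $\mu$ are those outside $I$, and their initial forms lie in $\C[a]$, by (\ref{low}). Suppose these forms are all constant. Every element of $I$ is a difference of two polynomials of value $m^-$ at $P$. So the closed polydisc would lie in $U^-$, although it contains points with $v(u)=\delta$.

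Thus Proposition \ref{linear} applies, and $\bar f=F(a)+cb$ with $c\ne0$. The point $P$ reduces to $(0,0)$, and $p$ reduces to $(0,b_0)$ with $b_0\ne0$. Hence $v(f(p)-f(P))=\mu\le m$, a contradiction.

If $m'=m$, it follows that $U=\{v(u)>\delta,\ v(w)>\varepsilon_1\}$. We now assume $m'<m$.

\smallskip\noindent\emph{Step 2: a new coordinate.}
Choose $h\in I$ which attains the minimum $m'$. For large $s$ we have $\nu_{\delta,s}(\partial_yh)=m'-\delta$, so $\partial_yh\notin I$. By (\ref{low}), $v(h_{10})=m'-\delta$.

In the coordinates $x^{-\delta}u$ and $x^{-\varepsilon_1}w$, the series $x^{-m'}(h-h(P))$ has coefficients in $O$, and the coefficient of the first variable is a unit. By the formal implicit function theorem over $O$, we can change $\varphi$ so that $h-h(P)$ is divisible by $u$. The set $\{v(u)>\delta,\ v(w)>\varepsilon_1\}$ and the valuation $\nu_{\delta,\varepsilon_1}$ do not change. On this set $v(h-h(P))=v(u)+m'-\delta$. So on $U$ we have
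$$v(u)>\delta_2=\delta+m-m'.$$
Let $\varepsilon_2\ge\varepsilon_1$ be the least number such that $v(f_{0l})+l\varepsilon_2\ge m$ for all $f\in I$ and $l\ge1$. It is rational, and $\nu_{\delta_2,\varepsilon_2}(I)\ge m$. So $U$ contains $\{v(u)>\delta_2,\ v(w)>\varepsilon_2\}$.

\smallskip\noindent\emph{Step 3: $v(w)>\varepsilon_2$ on $U$.}
Assume that $p\in U$ has $s=v(w(p))\le\varepsilon_2$. Let $\mu$ be the minimum of $v(f_{0l})+ls$ over $f\in I$ and $l\ge1$. Since $s>\varepsilon_1$, we have $m'<\mu\le m$. Choose $f$ which attains this minimum. After subtracting a complex multiple of $h$, we may assume that $v(f_{10})+\delta>m'$.

Take a rational $r$ slightly smaller than $\delta+\mu-m'$, and consider $\nu_{r,s}$. In the expansion of an element of $I$, only the term in $u^1w^0$ can have value less than $\mu$. It does for $h$, and it does not for $f$. The polynomials outside $I$ have constant initial forms.

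So Proposition \ref{linear} applies again, and $\bar f=F(a)+cb$ with $c\ne0$. As $v(u(p))>\delta_2>r$, we get the same contradiction as in Step 1. Therefore $U=\{v(u)>\delta_2,\ v(w)>\varepsilon_2\}$. \qed

\section{Separating ideals and real places}

We recall some facts from \cite{Mad}. If the ideal $\sep$ is proper, then it is convex for $\alpha$ and for $\beta$, and these induce the same order on the quotient ring. Its radical is the support of a common specialization. If $f_\alpha-f_\beta\in\sep$, then some polynomial $h$ satisfies $h(\alpha)\ge f(\alpha)$ and $h(\beta)\le f(\beta)$.

\subsection{Proof of Theorem A}

Put $I=\sep$, and let $F$ be a product of polynomials not in $I$. Let $T_\alpha$ and $T_\beta$ be the connected components of $\{F\ne0\}\subset\R^3$ whose constructible sets contain $\alpha$ and $\beta$. We must show that $T_\alpha=T_\beta$.

There is nothing to prove if $I$ is the unit ideal. By \cite[\S3]{LSS}, the connectedness property holds when the localization at $\sqrt I$ is excellent and regular of dimension at most two. So we may assume that $\alpha$ and $\beta$ specialize to the origin and that $\sqrt I=(x,y,z)$. If $I=(x,y,z)$, then $F(0)\ne0$ and we are done. We may therefore assume that $x\notin I$ and that $x>0$ at $\alpha$ and $\beta$.

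The ordered real vector space $\R[x,y,z]/I$ has finite dimension, so its order is lexicographic. It has a basis $f_1=1,f_2,\dots,f_r$ with the following properties at both $\alpha$ and $\beta$. The $f_i$ are positive, each $f_{i+1}/f_i$ is infinitesimal, and $h/f_r$ is infinitesimal for all $h\in I$.

By hypothesis, the values of the $f_i$ for the two real places generate the same ordered group $\Lambda_0$. Embed the two value groups over $\Lambda_0$ in a divisible ordered group $\Lambda$. Choose Laurent monomials in the $f_i$ whose values $\gamma_l$ form a basis of $\Lambda_0$. By the Hahn--Kaplansky embedding theorem \cite{Ka}, the real closed residue fields of $\alpha$ and $\beta$ embed over $\R$ in $\R((T^\Lambda))$, with these monomials sent to the $T^{\gamma_l}$. Again by hypothesis, the two images of each $f_i$ have the same leading term.

Fix generators $h_j$ of $I$. By the transfer principle, for every real $t>0$ there are points $p\in T_\alpha$ and $q\in T_\beta$, of norm less than $t$, such that
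$$0<f_{i+1}<tf_i\ \text{ and }\ |h_j|<tf_r\ \text{ at $p$ and $q$},\qquad |f_i(q)/f_i(p)-1|<t .$$
The curve selection lemma \cite[Thm.~2.5.5]{BCR} gives Nash half-branches $P$ in $T_\alpha$ and $P'$ in $T_\beta$, both starting at the origin. Every polynomial outside $I$ has the same leading term on $P$ and $P'$. The elements of $I$ have higher order than $f_r$ on both.

Since $x\notin I$, we may use $x$ as the parameter on both half-branches, and these properties persist. We regard $P$ and $P'$ as points of $R^2$, where $R\subset K$ is the real closed field of real algebraic Puiseux series. Taking real and imaginary parts of complex polynomials, we see that $P'\in U=U(P,m)$ with $m=v(f_r(P))$. Moreover $F$ has no zero on $U$.

By Theorem C, $U=\{v(y-\varphi(z))>\delta,\ v(z-z_0)>\varepsilon\}$. Take a closed subdisc of $\{v(z-z_0)>\varepsilon\}$ which contains $z(P)$ and $z(P')$. Over it, we may replace $\varphi$ by a finite sum of monomials. As $U$ is stable under complex conjugation, we may then replace $\varphi$ by its real part.

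The segment from $P$ to $P'$ in the coordinates $(y-\varphi(z),z)$ is a semi-algebraic path over $R$. It lies in $U$, hence in $\{F\ne0\}$. So for small $x>0$ the points of the two half-branches lie in the same component of $\{F\ne0\}$. This proves the connectedness property, and the local conjecture follows by \cite{LMSS}. \qed

\subsection{Proof of Theorem B}

The map $\alpha\mapsto\lambda_\alpha$ is a continuous surjection from the compact space of orderings of $\R(x,y,z)$ onto the compact Hausdorff space of its real places. The sets $\{\lambda:\lambda(u)>0\}$, where $u$ is a bounded rational function, form a basis of the latter space (see \cite{Lam}).

Fix a real place and let $\Phi$ be its fibre. For $\alpha,\beta\in\Phi$, Theorem A gives a polynomial $h_{\alpha\beta}$ with $h_{\alpha\beta}(\alpha)\ge f(\alpha)$ and $h_{\alpha\beta}(\beta)\le f(\beta)$. Each of these inequalities holds on an open and closed set of orderings. For fixed $\alpha$, compactness gives a finite infimum of the $h_{\alpha\beta}$ which is at most $f$ on $\Phi$ and at least $f$ near $\alpha$. A finite supremum $f'$ of such infima equals $f$ on $\Phi$.

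The orderings at which $f'\ne f$ form a compact set, whose image misses the chosen place. So there are finitely many bounded rational functions $u_i$, and suprema of infima of polynomials $f'_i$, with the following properties. The sets $\{\lambda(u_i)>0\}$ cover the space of real places, and $f(\alpha)=f'_i(\alpha)$ whenever $\lambda_\alpha(u_i)>0$.

Let $\pi$ resolve the indeterminacies of the $u_i$ by blowings-up along smooth centers. Being bounded, the functions $u_i\circ\pi$ are regular at all real points. Every real point is the center of a real place, so the sets $\{u_i\circ\pi>0\}$ form an open cover. By the Artin--Lang theorem, $f\circ\pi=f'_i\circ\pi$ on a dense subset of $\{u_i\circ\pi>t\}$ for every real $t>0$. By continuity, the equality holds on all of $\{u_i\circ\pi>0\}$. \qed

\begin{rem}
For an arbitrary pair with $\sep$ of height three, curve selection still gives two half-branches on which the $f_i$ have the same signs and the same order of dominance. Their leading terms may differ, and then $P'\notin U(P,m)$. This is the case which remains to be treated in order to prove the Pierce--Birkhoff conjecture on $\R^3$.
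\end{rem}

\end{document}
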